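\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper, margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Non-Lipschitz minimisers of the $p$-distance functional]
{Non-Lipschitz minimisers of the $p$-distance functional in the lowest dimensions}
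\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $1<p<\infty$ we construct a compact strictly convex set $K\subset\R^{2\times2}$ such that $\int\dist(Du,K)^p\,\dd x$ has a minimiser with unbounded gradient. This settles the case left open by Strong, and shows that convexity of $K$ guarantees Lipschitz regularity only for scalar problems. We also prove that for $p=2$ and convex $K$, the gradient of a planar minimiser is doubly exponentially integrable.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the Lipschitz regularity of minimisers of the $p$-distance functional
\begin{equation}\label{functional}
\mathcal F[u]=\int_\Omega\dist(Du,K)^p\,\dd x,\qquad u\in\WW^{1,p}(\Omega;\R^N).
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $1<p<\infty$, and $K\subset\R^{N\times n}$ is compact and convex. The integrand is convex and behaves like $|z|^p$ at infinity, but its ellipticity may degenerate at arbitrarily large matrices.

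The existing theory is due to Dolzmann--Kristensen--Zhang \cite{DKZ} for $p=2$ and to Strong \cite{Strong} for general $p$. Local minimisers always satisfy $Du\in\mathrm{BMO}_{\mathrm{loc}}$. They are locally Lipschitz if $N=1$, and also if $K$ satisfies the uniform supporting ball condition, that is, if $K$ is an intersection of balls of a fixed radius \cite[Theorems 1.1, 1.2, 1.4]{Strong}. It was asked in \cite{DKZ} whether convexity alone suffices. Strong \cite[Theorem 1.3]{Strong} gave a counterexample with $p=2$ and $(n,N)=(3,9)$, announced one with $(n,N)=(2,3)$, and left $(n,N)=(2,2)$ open. Our main result settles this case, for every exponent and with $K$ strictly convex.

\begin{theorem}\label{thm main}
Let $1<p<\infty$ and $n=N=2$. There exist a compact strictly convex set $K\subset\R^{2\times2}$ and a local minimiser $u\in\WW^{1,p}(B_1(0);\R^2)$ of \eqref{functional}, smooth away from the origin, such that
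$$\lim_{x\to0}\frac{|Du(x)|}{\log\log\log(1/|x|)}=1.$$
\end{theorem}

Non-Lipschitz minimisers with $n=N=2$ appear in \cite{DKZ,Strong2}, but the integrands there are not convex. The singular minimisers of smooth uniformly convex integrals in \cite{SY,MS} require $n\ge3$, and the planar example of Guerra--Tione \cite{GT} is a Lipschitz minimiser of a polyconvex integral. Our construction extends trivially to larger $n$ and $N$, and so answers the question of \cite{DKZ} for each triple $(n,N,p)$.

\begin{theorem}\label{thm all}
Let $n\ge2$, $N\ge1$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $N=1$.
\item For every compact convex $K\subset\R^{N\times n}$, all local minimisers of \eqref{functional} are locally Lipschitz.
\item The same holds for every compact strictly convex $K\subset\R^{N\times n}$.
\end{enumerate}
\end{theorem}

The implication $(i)\Rightarrow(ii)$ is Strong's. The new implication $(iii)\Rightarrow(i)$ shows that in no vectorial case can the supporting ball condition be weakened to strict convexity.

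The blow-up in Theorem \ref{thm main} is very slow. Our last result shows that, at least for $p=2$, planar singularities must be much weaker than the exponential integrability coming from $\mathrm{BMO}$ would allow.

\begin{theorem}\label{thm planar}
Let $n=p=2$, $N\ge1$, and let $K\subset\R^{N\times2}$ be compact and convex. If $u$ is a local minimiser of \eqref{functional} and $\Omega'\Subset\Omega$, then for some $c>0$
$$\int_{\Omega'}\exp\big(\exp(c|Du|)\big)\,\dd x<\infty.$$
\end{theorem}

This corresponds to growth like $\log\log(1/|x|)$. We do not determine the optimal rate for $N=2$.

Let us describe the proof of Theorem \ref{thm main}. As in \cite{SY,MS,Strong}, we choose the map first and the integrand afterwards. Write $q=p/(p-1)$ and $A(z)=|z|^{q-2}z$. Following \cite{Strong}, we look for a splitting $Du=A(\sigma)+P$, with $\sigma$ divergence free and $P$ bounded, such that
\begin{equation}\label{support}
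\sigma(x)\cdot(P(x)-P(\tilde x))\ge0\qquad\text{for all }x,\tilde x.
\end{equation}
The two rows play different roles. As $x\to0$, the first row of $\sigma$ tends to infinity along a logarithmic spiral, and the first row of $P$ follows it around the unit circle. The curvature of this circle gives \eqref{support} between points where the first row of $\sigma$ has different directions. The second rows tend to zero, and on each curve along which that direction is constant, \eqref{support} involves the second rows only. Section \ref{sec profiles} provides model curves for them.

Inequality \eqref{support} also forces the exact identity $\sigma\cdot\dd P=0$, which couples the rows and drives the spiral. In Section \ref{sec cut} we solve this equation on a disc cut along a curve, with a very small mismatch across the cut. In Section \ref{sec glue} we remove the mismatch by a Newton scheme of Kolmogorov--Moser type \cite{Moser}. The linearised equation is underdetermined, and we invert it mostly by algebra, in the spirit of Nash and Gromov \cite{Gromov}. Section \ref{sec support} verifies \eqref{support}.

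\section{Preliminaries}
\subsection{Notation}
A dot denotes the Euclidean inner product of vectors or matrices, extended bilinearly to complex arguments. Rows of matrices carry superscripts and are treated as vectors. We write $R_\phi$ for the rotation of $\R^2$ by $\phi$, $J=R_{\pi/2}$, and $\omega(t)=(\cos t,\sin t)$, so that $\omega'=J\omega$. For a periodic function $f$, the gradient of its $1$-homogeneous extension is
$$\GG f=f\omega+f'\omega',\qquad\text{and}\qquad(\GG f)'=(f''+f)\omega'.$$
The operator $f\mapsto f''+f$ is invertible on smooth $\pi$-periodic functions. Subscripts $s,t$ denote derivatives. Constants $c,C>0$ may vary between occurrences, and $X\lesssim Y$ means $X\le CY$.

\subsection{The supporting inequality}
If $K$ is compact and convex with metric projection $\Pi$, then $\dist(z,K)^p$ is convex and $C^1$, with derivative $p|z-\Pi z|^{p-2}(z-\Pi z)$. The next lemma is the criterion of \cite[Section 6]{Strong}, combined with a standard device from convex extension theory which makes $K$ strictly convex.

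\begin{lemma}\label{lem criterion}
Let $u\in\WW^{1,p}(\Omega;\R^N)$, let $\sigma\in\LL^q(\Omega;\R^{N\times n})$ be divergence free, and put $P=Du-A(\sigma)$. Let $\mathcal S$ be a compact set of pairs of matrices such that
$$Y\cdot(Z-\tilde Z)>0\qquad\text{whenever }(Y,Z),(\tilde Y,\tilde Z)\in\mathcal S\text{ and }Z\ne\tilde Z.$$
Suppose that $(\sigma/\lambda,P)\in\mathcal S$ almost everywhere, for some function $\lambda>0$. Then $u$ is a local minimiser of \eqref{functional} for some compact strictly convex $K$.
\end{lemma}
\begin{proof}
For $r>0$ let $\mu_0(r)$ be the minimum of $1$ and all the numbers $Y\cdot(Z-\tilde Z)$ above with $|Z-\tilde Z|\ge r$. This is positive and non-decreasing. Take $D>\operatorname{diam}\mathcal S$ and $\mu(r)=D^{-2}\int_0^ry\mu_0(y)\,\dd y$. Then $\mu$ is increasing, strictly convex and superlinear, and $\mu\le\mu_0$ on $(0,D]$. Hence
$$\Theta(k)=\max_{(Y,Z)\in\mathcal S}\big[Y\cdot(k-Z)+\mu(|k-Z|)\big]$$
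is strictly convex and coercive, and $K=\{\Theta\le0\}$ is compact and strictly convex. For $(Y,Z)\in\mathcal S$ we have $Z\in K$ and $Y\cdot(k-Z)\le0$ for all $k\in K$. So $\Pi(Du)=P$, and the derivative of the integrand at $Du$ is $p\sigma$. This is divergence free, and minimality follows by convexity.
\end{proof}

When $n=N=2$ we take $\sigma^i=J\nabla v^i$. The unknown is then $f=(u^1,v^1,u^2,v^2)$, and $\sigma\cdot\dd P=0$ becomes
\begin{equation}\label{exact}
\mathcal E_k(f):=\sigma\cdot\p_kDu-\tfrac1p\p_k|\sigma|^q=0,\qquad k=1,2.
\end{equation}

\subsection{The Cauchy--Kovalevskaya theorem}
We need a version which does not require analyticity in the evolution variable.

\begin{prop}[\cite{Nishida}]\label{prop CK}
Let $(X_r)_{0<r<1}$ be Banach spaces with $X_r\subset X_{r'}$ and $\|\cdot\|_{r'}\le\|\cdot\|_r$ for $r'<r$. Suppose that for all $r'<r$, $H$ maps $\{|t|<t_1\}\times\{\|Z\|_r<R\}$ continuously into $X_{r'}$, with
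$$\|H(t,Z)-H(t,\tilde Z)\|_{r'}\le\frac{C}{r-r'}\|Z-\tilde Z\|_r,\qquad\|H(t,0)\|_r\le\frac C{1-r}.$$
Then there is $t_*=t_*(C,R,t_1)>0$ such that $Z'=H(t,Z)$, $Z(0)=0$ has a unique solution which, for each $r$ and $|t|<t_*(1-r)$, is $C^1$ with values in $\{\|Z\|_r<R\}$.
\end{prop}

\section{The angular profiles}\label{sec profiles}
Given $t,\tilde t\in\R$, let $\Delta$ be the triangle of pairs $(t_1,t_2)$ with $t_2$ between $t$ and $\tilde t$, and $t_1$ between $t$ and $t_2$. For $C^1$ curves $\mathsf m,\mathsf Q$ in Euclidean space,
\begin{equation}\label{triangle}
\int_t^{\tilde t}(\mathsf m-\mathsf m(t))\cdot\dd\mathsf Q=\iint_\Delta\mathsf m'(t_1)\cdot\mathsf Q'(t_2).
\end{equation}
We abbreviate $\langle f,g\rangle=\iint_\Delta|f(t_1)||g(t_2)|$, and put $I_*=[\pi/8,\pi/4]+2\pi\Z$.

\begin{lemma}\label{lem profile}
There are smooth $\pi$-periodic functions $V,W,h_0$ such that, with
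$$a=W''+W,\qquad b=V''+V,\qquad m_0=J\GG V,\qquad Q_0=\GG W,$$
the following hold.
\begin{enumerate}[(i)]
\item On $I_*$ we have $a\ne0$ and $V=\cos t-\sin t$. Near some $t_0\in(0,\pi/8)$ we have $a=b=0$, and $m_0,JQ_0$ are linearly independent. Moreover $bW\not\equiv0$.
\item $|aV|\sin^2t\le\frac14$ and $\int_0^{2\pi}aV\sin t\,\omega\,\dd t=(-2\pi,0)$.
\item $h_0'=Q_0\cdot m_0'$ and $0<h_0<m_0\cdot Q_0$.
\item At every $t$, and for all real $|\xi|,|\tilde\xi|\le\frac13$,
$$m_0'\cdot(\xi-J)Q_0\ge c|b|,\quad Q_0'\cdot(\xi-J)m_0\ge c|a|,\quad(\xi-J)m_0\cdot(\tilde\xi-J)Q_0\ge c.$$
\item If $|t-\tilde t|\le\pi$ then $\iint_\Delta m_0'(t_1)\cdot Q_0'(t_2)\ge c\langle b,a\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $m_0'=-b\omega$, $Q_0'=a\omega'$ and $m_0\cdot\omega'=V$. Since $\cot t$ is not integrable at $0$, there is a smooth, odd, $\pi$-periodic function $a^0$, negative on $(0,\pi/2)$, with
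$$|a^0|\sin^2t\le\tfrac15,\qquad\int_0^{\pi/2}a^0(\cos t-\sin t)\sin t\cos t\,\dd t=-\tfrac\pi2.$$
Let $\eta>0$ be small. Multiply $a^0$ by an even $\frac\pi2$-periodic cut-off which is $0$ within distance $2\eta$ of $\frac\pi2\Z$ and $1$ beyond distance $3\eta$, and then by a constant close to $1$ which restores the integral. Call the result $a$. It determines $W$, which is odd.

Let $V$ be the convolution of $|\cos t|-|\sin t|$ with a smooth even kernel $\chi\ge0$, supported in $[-\eta,\eta]$, with $\int\chi\cos=1$. Then $V=|\cos t|-|\sin t|$ beyond distance $\eta$ from $\frac\pi2\Z$. Also $b\le0$ near $\pi\Z$, $b\ge0$ near $\frac\pi2+\pi\Z$, and $\int_0^\pi|b|\le C$ uniformly in $\eta$. Property $(ii)$ follows by parity, as $|V|\le1$ on $\supp a$.

Both $m_0$ and $Q_0$ change sign under $t\mapsto t+\pi$, and are reflected in the vertical axis under $t\mapsto-t$. So it suffices to examine $[0,\pi/2]$, where
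$$Q_0(t)=\Big(\int_0^t|a|\sin,\ \int_t^{\pi/2}|a|\cos\Big).$$
On $[\eta,\frac\pi2-\eta]$ we have $m_0=(1,1)$. On $[0,\eta]$ the vector $m_0$ is within $O(\eta)$ of $[0,1]\times\{1\}$, and $Q_0$ is a positive multiple of $e_2$. On $[\frac\pi2-\eta,\frac\pi2]$ the same holds with the coordinates exchanged. We obtain $(i)$ with $t_0=3\eta/2$. Moreover $|m_0|,|Q_0|$ are bounded above and below uniformly in $\eta$, and the angle between $m_0$ and $Q_0$ is at most $\frac\pi4+O(\eta)$.

The function $Q_0\cdot m_0'=-bW$ is odd, and $W=O(\eta)$ on $\supp b$. Its primitives are therefore periodic with oscillation $O(\eta)$, and one of them satisfies $(iii)$.

The first expression in $(iv)$ equals $|b||Q_0|(\cos t+\xi\sin t)$ on $[0,\eta]$ and $|b||Q_0|(\sin t-\xi\cos t)$ on $[\frac\pi2-\eta,\frac\pi2]$. The second equals $|a|((1+\xi)\sin t+(1-\xi)\cos t)$. The third is positive because $2\arctan\frac13<\frac\pi4$. The reflection $t\mapsto-t$ only changes the signs of $\xi,\tilde\xi$, so $(iv)$ holds.

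By \eqref{triangle} and $(iii)$, the left side of $(v)$ equals
$$h_0(t)+(m_0\cdot Q_0-h_0)(\tilde t)-m_0(t)\cdot Q_0(\tilde t).$$
As $Q_0$ is Lipschitz uniformly in $\eta$, there is $d_0>0$ independent of $\eta$ such that $m_0(t)\cdot Q_0(\tilde t)\le0$ when $\pi-d_0\le|t-\tilde t|\le\pi$. In this range $(v)$ follows from $(iii)$. In the remaining range we may assume by reflection that $t<\tilde t$, and it is enough to show
$$\int_{t_1}^{\tilde t}b(t_1)a(t_2)\sin(t_2-t_1)\,\dd t_2\ge c|b(t_1)|\int_{t_1}^{\tilde t}|a|\qquad\text{for }0\le\tilde t-t_1\le\pi-d_0.$$
We may suppose $|t_1-\theta|\le\eta$ with $\theta\in\frac\pi2\Z$. On $[\theta,\theta+\frac\pi2]$ we have $b(t_1)a\ge0$, and $\sin(t_2-t_1)\ge\sin\eta$ wherever $a(t_2)\ne0$. This covers $\tilde t\le\theta+\frac\pi2$. For larger $\tilde t$, use that $a(t_2)\sin(t_2-\theta)$ is odd about $\theta+\frac\pi2$. The left side is then at least
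$$|b(t_1)|\Big(\int_\theta^{\theta+d_0/2}|a(t_2)|\sin(t_2-\theta)\,\dd t_2-C\eta\Big),$$
and the bracket has a positive limit as $\eta\to0$. Fixing $\eta$ small completes the proof.
\end{proof}

The quantity in $(v)$ vanishes for many pairs $t\neq\tilde t$. Perturbations of the following form make it positive.

\begin{lemma}\label{lem stable}
There is $\vartheta>0$ with the following property. Let $0<\ep_1,\ep_2\le\vartheta$, let $\xi(t)$ be continuous with $|\xi|\le\frac13$, and let $\mathsf m,\mathsf Q$ be $C^1$ curves with
\begin{align*}
|\mathsf m'-m_0'-\ep_1(\xi-J)m_0|&\le\vartheta(|b|+\ep_1),\\
|\mathsf Q'-Q_0'-\ep_2(\xi-J)Q_0|&\le\vartheta(|a|+\ep_2).
\end{align*}
If $0<|t-\tilde t|\le\pi$, then \eqref{triangle} is positive and at least $c\ep_2|\mathsf m(\tilde t)-\mathsf m(t)|^2$.
\end{lemma}
\begin{proof}
Between $t_1$ and $t_2$, the curve $Q_0$ moves by at most $\int_{[t_1,t_2]}|a|$ and $m_0$ by at most $\int_{[t_1,t_2]}|b|$. So Lemma \ref{lem profile}$(iv)$ and Fubini's theorem give
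\begin{align*}
\iint_\Delta m_0'(t_1)\cdot[(\xi-J)Q_0](t_2)&\ge c\langle b,1\rangle-C\langle b,a\rangle,\\
\iint_\Delta[(\xi-J)m_0](t_1)\cdot Q_0'(t_2)&\ge c\langle1,a\rangle-C\langle b,a\rangle,\\
\iint_\Delta[(\xi-J)m_0](t_1)\cdot[(\xi-J)Q_0](t_2)&\ge c\langle1,1\rangle-C\langle b,1\rangle.
\end{align*}
Multiply these by $\ep_2$, $\ep_1$ and $\ep_1\ep_2$, and add Lemma \ref{lem profile}$(v)$. For small $\vartheta$ the negative terms are absorbed, and the sum is at least $c\langle|b|+\ep_1,|a|+\ep_2\rangle$. The remaining terms in $\iint_\Delta\mathsf m'\cdot\mathsf Q'$ are bounded by $C\vartheta\langle|b|+\ep_1,|a|+\ep_2\rangle$ and are absorbed as well. Finally $|\mathsf m'|\lesssim|b|+\ep_1\lesssim1$, so
$$\langle|b|+\ep_1,\ep_2\rangle\gtrsim\ep_2\langle\mathsf m',\mathsf m'\rangle\ge\tfrac12\ep_2|\mathsf m(\tilde t)-\mathsf m(t)|^2.\qedhere$$
\end{proof}

We need some auxiliary profiles. Let $\hat V,\hat W,V_3$ be the $\pi$-periodic solutions of
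$$\hat V''+\hat V=-2V,\qquad\hat W''+\hat W=-2W,\qquad V_3''+V_3=b^2W.$$
Direct differentiation shows
\begin{equation}\label{corrector}
(\GG\hat V+V\omega)'=-J\GG V,\qquad(\GG\hat W+W\omega)'=-J\GG W.
\end{equation}
For $\zeta\in\R^2\setminus\{0\}$, the function $V\sin t\,(\zeta\cdot\omega)$ agrees on $I_*$ with a trigonometric polynomial of degree exactly three, so it is not annihilated there by $\p_t^2+1$. By duality there are smooth $2\pi$-periodic $W_1,W_2$, supported in the interior of $I_*$, with
\begin{equation}\label{controls}
\int_0^{2\pi}(W_i''+W_i)V\sin t\,\omega\,\dd t=2\pi e_i.
\end{equation}
For $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ put $W_\gamma=W+\gamma_1W_1+\gamma_2W_2$, $a_\gamma=W_\gamma''+W_\gamma$ and $Q_\gamma=\GG W_\gamma$. Write $a_*,Q_*$ for $a_\gamma,Q_\gamma$ when $(\gamma_1,\gamma_2)=(0,\kappa)$. We fix $\kappa>0$ so small that
\begin{equation}\label{kappa}
|a_*-a|\le\tfrac\vartheta2|a|,\qquad h_0<m_0\cdot Q_*,\qquad|\xi|\le\tfrac13,\quad\text{where }\xi:=\kappa-a_*V\sin^2t.
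\end{equation}

\section{Solutions on a cut disc}\label{sec cut}
\subsection{Scales and coordinates}
Let $\nu=\sqrt{q-1}$. For large $s$ define
\begin{gather*}
\tau=\log s,\qquad\Lambda=\log\tau,\qquad\lambda_0=\Lambda^{p-1},\qquad\phi_0=\frac{\log\Lambda}{\kappa\nu},\qquad\rho=\tau^{-1/4},\\
\delta=\phi_0'=\frac1{\kappa\nu s\tau\Lambda},\qquad\ep=-\frac{\rho'}\rho=\frac1{4s\tau},\qquad\beta=\frac{s\Lambda\delta^2}\rho=\frac1{\kappa^2\nu^2s\tau^{7/4}\Lambda}.
\end{gather*}
Primes on functions of $s$ or $\tau$ always mean $\dd/\dd s$. We have $\lambda_0^{q-1}=\Lambda$, $\nu\log\lambda_0=\kappa\phi_0$, $s\beta'/\beta\to-1$, and
\begin{equation}\label{scales}
\delta=o(\ep),\quad\ep=o(1/s),\quad\Lambda\beta=o(\rho\ep),\quad\beta\rho=o(\Lambda\delta),\quad\beta\rho\ep=o(\delta^2).
\end{equation}
Also $\Lambda,\lambda_0,\rho$ have size $s^{o(1)}$, while $\delta,\ep,\beta$ have size $s^{-1+o(1)}$. All six have logarithmic derivative $O(1/s)$. These statements hold uniformly for complex $\tau$ in the sectors
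$$\Sigma_T=\{|\operatorname{Im}\tau|<\operatorname{Re}\tau-T\}$$
as $T\to\infty$. Let $\|\cdot\|_T$ be the supremum norm on $\Sigma_T$. Since $\p_s=e^{-\tau}\p_\tau$, Cauchy's estimate gives, for holomorphic $y$,
\begin{equation}\label{cauchy}
\|\p_sy\|_{T+r}\le\frac{2e^{-T}}r\|y\|_T,\qquad|\p_sy|+|\p_s^2y|\lesssim\ep\|y\|_T\quad\text{for real }\tau\ge2T.
\end{equation}

We use the coordinates
$$x(s,t)=e^{-s}L(s)\omega(t),\qquad L=R_{\phi_0}B,\qquad B=\operatorname{diag}(\nu^{-1/2},\nu^{1/2}).$$
Then $JL^{-T}=LJ$, and
\begin{equation}\label{frame}
e^sL^{-1}x_s=-\omega+\delta B^{-1}JB\omega,\qquad e^sL^{-1}x_t=\omega'.
\end{equation}
For fixed $x\neq0$ the function $e^s|L(s)^{-1}x|$ has logarithmic derivative $1+O(\delta)$. So for large $S$, the coordinates identify $(S,\infty)\times\R/2\pi\Z$ smoothly with a punctured neighbourhood of $0$, and $s=\log(1/|x|)+O(1)$. By \eqref{frame}, for any function $y(s,t)$,
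\begin{equation}\label{gradient}
L^T\nabla(e^{-s}y)=(I+O(\delta))(\GG y-y_s\omega),
\end{equation}
where the matrix $O(\delta)$ is an analytic function of $(\delta,t)$.

\subsection{The equations}
We prescribe the second row in terms of three functions $\gamma(s)=(\gamma_1,\gamma_2,\gamma_3)$ to be chosen:
\begin{equation}\label{second row}
u^2=e^{-s}\rho\,(W_\gamma+\ep\hat W),\qquad v^2=e^{-s}\lambda_0\beta\Big(V+\frac{\hat V+\gamma_3V_3}s\Big),\qquad\sigma^2=J\nabla v^2.
\end{equation}
The first row is described by four functions $z(s,t)=(z_1,\dots,z_4)$, not assumed periodic in $t$. Set
\begin{gather*}
\lambda=\lambda_0e^{\delta z_1/\nu},\qquad\phi=\phi_0+\delta z_2,\qquad j=\Lambda\delta z_3,\qquad h=1+\beta\rho\,(h_0+z_4/s),\\
m=\sigma^2/\lambda,\qquad\ell=\lambda^{q-1}(1+m\cdot m)^{\frac{q-2}2},\qquad Q=\nabla u^2-\ell m,\qquad g=h-m\cdot Q,
\end{gather*}
and define
\begin{equation}\label{rows}
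\sigma^1=\lambda\omega(\phi),\qquad P^1=g\,\omega(\phi)+j\,J\omega(\phi),\qquad P^2=Q.
\end{equation}
Without an argument, $\omega$ still means $\omega(t)$. The rows of $A(\sigma)+P$ are $U:=R_\phi(\ell+g,j)$ and $\nabla u^2$, and
\begin{equation}\label{form}
\lambda^{-1}\sigma\cdot\dd P=\dd g-j\,\dd\phi+m\cdot\dd Q=\dd h-j\,\dd\phi-Q\cdot\dd m.
\end{equation}
We impose
\begin{gather}
J\sigma^1_t\cdot x_s=J\sigma^1_s\cdot x_t,\qquad U_t\cdot x_s=U_s\cdot x_t,\label{E1}\\
j_t\phi_s-j_s\phi_t+m_s\cdot Q_t-m_t\cdot Q_s=0,\qquad h_t=j\phi_t+Q\cdot m_t,\label{E2}\\
h_s=j\phi_s+Q\cdot m_s.\label{E3}
\end{gather}
Equations \eqref{E1} say that $\sigma^1$ is divergence free and $U$ is curl free. Equations \eqref{E2} say that the form \eqref{form} is closed and has zero $t$-component. Given \eqref{E2}, equation \eqref{E3} therefore holds for all $t$ once it holds at $t_0$, and then $\sigma\cdot\dd P=0$.

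To expand these equations we let $\OO$ denote any function of $(\tau,t)$ and of the arguments $z,z_s,z_t,\gamma,\gamma',\gamma''$ with the following properties, for arguments in any fixed bounded set and $\tau\in\Sigma_T$ with $T$ large. It is smooth and $2\pi$-periodic in $t$, holomorphic in the other variables, real for real values, and
$$|\OO|\le o(1)+C(|z_s|+|\gamma'|+|\gamma''|)\qquad\text{as }T\to\infty.$$
It also extends holomorphically, with this bound, to a fixed complex disc around $t=t_0$. The last property will be automatic, since all the profiles are analytic near $t_0$.

\begin{lemma}\label{lem expand}
For the second row we have
\begin{gather}
\begin{gathered}
L^{-1}m=\beta(m_0+\OO),\qquad L^{-1}m_s=-\tfrac\beta s(m_0+\OO),\\
L^{-1}m_t=\beta m_0'-\tfrac\beta s(Jm_0+\gamma_3b^2W\omega+\OO),
\end{gathered}\label{m}\\
\begin{gathered}
L^TQ=\rho(Q_\gamma+\OO),\qquad L^TQ_t=\rho(a_\gamma\omega'+\OO),\\
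|L^TQ_s|\lesssim|\rho|(|\ep|+|\gamma'|+|\gamma''|),
\end{gathered}\label{Q}
\end{gather}
and for $t\notin I_*$, more precisely,
\begin{equation}\label{Q off}
\begin{gathered}
L^TQ=\rho(Q_0+O(\ep)),\qquad L^TQ_s=-\rho\ep(Q_0+\OO),\\
L^TQ_t=\rho Q_0'-\rho\ep(JQ_0+\OO).
\end{gathered}
\end{equation}
Equations \eqref{E1}--\eqref{E2} are equivalent to a system, affine in $z_t$, of the form
\begin{equation}\label{system}
\begin{aligned}
\p_t(z_1,z_2)&=(-1,\kappa)-(\p_tz_3)\sin t\,\omega+\OO,\\
\p_tz_3&=a_\gamma V+\OO,\\
\p_tz_4&=z_3\,\p_tz_2-Q_\gamma\cdot Jm_0-\gamma_3b^2W^2+\OO.
\end{aligned}
\end{equation}
For small $z_s$, equation \eqref{E3} is equivalent to
\begin{equation}\label{constraint}
z_3=m_0\cdot Q_\gamma-h_0+\OO,
\end{equation}
where this last $\OO$ does not depend on $z_3$, $\p_sz_3$ or $z_t$.
\end{lemma}
\begin{proof}
Applying \eqref{gradient} to \eqref{second row}, and using $\delta=o(\ep)$, gives
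\begin{align*}
L^{-1}\sigma^2&=\lambda_0\beta\big\{m_0+s^{-1}J[\GG\hat V+V\omega+\gamma_3\GG V_3-\gamma_3'V_3\omega+o(1)]\big\},\\
L^T\nabla u^2&=\rho\big\{Q_\gamma-(\gamma_1'W_1+\gamma_2'W_2)\omega+\ep[\GG\hat W+W_\gamma\omega+o(1)]\big\}.
\end{align*}
The terms $o(1)$ remain $o(1)$ after one differentiation in $s$ or $t$. The quantities $L^{-1}L'$, $\lambda/\lambda_0-1$ and $\dd\log\lambda$ are $O(\delta)$, while $\ell m$ and its first derivatives are $O(\Lambda\beta)=o(\rho\ep)$. Differentiating and using \eqref{corrector} yields \eqref{m}--\eqref{Q off}.

For the first row,
$$\dd\sigma^1=\lambda R_\phi(\dd\log\lambda,\dd\phi),\qquad\dd U=R_\phi\big(\dd\ell+\dd g-j\,\dd\phi,\ (\ell+g)\dd\phi+\dd j\big).$$
Here $\dd\ell=\ell(\nu^2\dd\log\lambda+O(\beta^2))$, $\dd g=O(\beta\rho)=o(\Lambda\delta)$, $j\,\dd\phi=O(\Lambda\delta^2)$ and $\ell+g=\Lambda(1+o(1))$. By the choice of $B$,
\begin{align*}
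\frac{\nu^{1/2}L^{-1}\sigma^1_s}{\lambda_0\delta}&=(\kappa,1)+\OO,&\frac{\nu^{1/2}L^{-1}\sigma^1_t}{\lambda_0\delta}&=\p_t(z_1,z_2)+\OO,\\
\frac{L^TU_s}{\nu^{1/2}\Lambda\delta}&=(\kappa,1)+\OO,&\frac{L^TU_t}{\nu^{1/2}\Lambda\delta}&=\p_t(z_1,z_2+z_3)+\OO.
\end{align*}
In view of \eqref{frame}, the factors $e^{-s}$ and $R_{\phi_0}$ cancel from \eqref{E1}, which becomes
$$\p_t(z_1,z_2)\cdot\omega'=(\kappa,1)\cdot\omega+\OO,\qquad\p_t(z_1,z_2+z_3)\cdot\omega=-(\kappa,1)\cdot\omega'+\OO.$$
This is the first line of \eqref{system}.

Next divide \eqref{E2} and \eqref{E3} by $\Lambda\delta^2=\beta\rho/s$. The four terms of the first equation in \eqref{E2} become $\p_tz_3+\OO$, $\OO$, $-a_\gamma V+\OO$ and $\OO$. For the last of these we use that $m_t\cdot Q_s=O(\beta\rho\ep)$ off $I_*$, whereas $m_0'=0$ on $I_*$. In the second equation, $m_0'$ is supported off $I_*$, so \eqref{Q off} gives $L^TQ\cdot\beta m_0'=\beta\rho(h_0'+o(1/s))$. This cancels the leading part of $h_t$ and leaves the third line of \eqref{system}. Finally \eqref{E3} becomes
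$$-h_0+\OO=z_3\big(1+\p_sz_2+z_2\delta'/\delta\big)-m_0\cdot Q_\gamma+\OO,$$
with $z_3$ occurring only where shown. This gives \eqref{constraint}.
\end{proof}

\subsection{Closing up to high order}
We take initial data $z_1=z_2=z_4=0$ at $t=t_0$, with $z_3$ given by \eqref{constraint}. First omit all terms $\OO$ and let $\gamma$ be constant. Then \eqref{system} is solved by successive integration. By Lemma \ref{lem profile}$(ii)$ and \eqref{controls}, the value of $(z_1,z_2,z_4)$ at $t_0+2\pi$ is
$$M_\infty(\gamma)=\Big(-2\pi\gamma_1,\ 2\pi(\kappa-\gamma_2),\ \mathsf p(\gamma_1,\gamma_2)-\gamma_3\int_0^{2\pi}b^2W^2\Big)$$
for a real polynomial $\mathsf p$. So $M_\infty$ has a non-degenerate zero $\gamma^*=(0,\kappa,\gamma_3^*)$. The corresponding solution $z^*(t)$ satisfies $\p_tz_2^*=\xi$.

\begin{prop}\label{prop cut}
There are $T_0,d>0$ and a solution $\gamma(\tau)$, $z(\tau,t)$ of \eqref{E1}--\eqref{E3}, defined for $\tau\in\Sigma_{T_0}$ and
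$$t\in[t_0,t_0+2\pi]\cup\mathbb D\cup(\mathbb D+2\pi),\qquad\mathbb D=\{t\in\mathbb C:|t-t_0|<2d\}.$$
It is smooth, holomorphic in $\tau$, holomorphic in $t$ on the two discs, and real for real variables. Moreover:
\begin{enumerate}[(i)]
\item $(\gamma,z,z_t)\to(\gamma^*,z^*,z_t^*)$ uniformly on $\Sigma_T$ as $T\to\infty$.
\item $\|z(\cdot,t+2\pi)-z(\cdot,t)\|_T\le Ce^{-9T}$ for all $T\ge T_0$ and $t\in\mathbb D$.
\end{enumerate}
\end{prop}
\begin{proof}
\underline{Step 1: One full turn.} Restrict $z,\gamma$ to a large fixed ball. When $T$ is large and $|z_s|,|\gamma'|,|\gamma''|$ are below a small fixed constant, the matrix multiplying $z_t$ in \eqref{system} is uniformly invertible. The system then reads
$$z_t=\mathcal H(\tau,t,z,\gamma,z_s,\gamma',\gamma''),$$
with $\mathcal H$ bounded, and holomorphic in all variables except $t$. Replacing $z_s,\gamma',\gamma''$ by zero here and in the initial data gives an ordinary differential equation with parameters $\tau,\gamma$. As $T\to\infty$ it converges to the limit problem above. So for $|\gamma-\gamma^*|\le2$ its solution $\bar z(\tau,t,\gamma)$ exists on $[t_0,t_0+2\pi]$ and stays well inside the ball. The value $M(\tau,\gamma)$ of $(\bar z_1,\bar z_2,\bar z_4)$ at $t_0+2\pi$ converges uniformly to $M_\infty(\gamma)$.

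Now let $\gamma(\tau)$ be holomorphic with $\|\gamma-\gamma^*\|_T\le2$. We claim that for a constant $l$ and all large $T$, the full problem has a solution on $\Sigma_{T+l}\times[t_0,t_0+2\pi]$, with
\begin{equation}\label{frozen}
|z-\bar z(\tau,t,\gamma(\tau))|+|z_s|\le Ce^{-T}.
\end{equation}
By \eqref{cauchy}, $\gamma',\gamma''=O(e^{-T})$ on $\Sigma_{T+1}$, and \eqref{frozen} holds at $t_0$ on $\Sigma_{T+2}$. Suppose it holds at $t_1$ on $\Sigma_{T'}$. Introduce $w=z_s$ and consider
$$z_t=\mathcal H(\tau,t,z,\gamma,w,\gamma',\gamma''),\qquad w_t=\p_s\big[\mathcal H(\tau,t,z,\gamma,w,\gamma',\gamma'')\big].$$
By \eqref{cauchy}, Proposition \ref{prop CK} applies to $(z,w)-(z,w)|_{t_1}$ in the spaces of bounded holomorphic functions on $\Sigma_{T'+1-r}$, with constants independent of $T$ and $t_1$. The identity $w=z_s$ is preserved. So the solution continues on $\Sigma_{T'+1}$ for a fixed length of time, and stays bounded. On $\Sigma_{T'+2}$, \eqref{cauchy} gives $z_s=O(e^{-T})$ again. Hence $z$ solves the equation for $\bar z$ up to an error $O(e^{-T})$, and Gronwall's inequality restores \eqref{frozen}. A number of steps independent of $T$ proves the claim.

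By uniqueness, the solutions for different $T$ agree, and real data give real solutions. The argument is unchanged if all functions depend holomorphically on an extra parameter. In particular, solving along complex rays in $t$ extends $z$ holomorphically to fixed discs around $t_0$ and $t_0+2\pi$, where \eqref{frozen} persists.

\underline{Step 2: Choice of $\gamma$.} Write
$$(z_1,z_2,z_4)(\tau,t_0+2\pi)=M(\tau,\gamma(\tau))+\mathcal R[\gamma](\tau),$$
so that $\|\mathcal R[\gamma]\|_{T+l}\le Ce^{-T}$. If $\gamma,\tilde\gamma$ are within distance $1$ of $\gamma^*$, the Schwarz lemma on the complex line through them gives
$$\|\mathcal R[\gamma]-\mathcal R[\tilde\gamma]\|_{T+l}\le Ce^{-T}\|\gamma-\tilde\gamma\|_T.$$
For large $T$, the map $M(\tau,\cdot)$ has a local inverse $\Psi(\tau,\cdot)$ on a fixed ball around $0$. It is holomorphic in both variables and uniformly Lipschitz in the second, and $\Psi(\tau,0)\to\gamma^*$. Define $\gamma^{(0)}=\Psi(\tau,0)$ and $\gamma^{(i+1)}=\Psi(\tau,-\mathcal R[\gamma^{(i)}])$. By induction, $\|\gamma^{(i)}-\gamma^{(i-1)}\|_T\le C_ie^{-iT}$ for all large $T$. We stop at $\gamma=\gamma^{(8)}$. Then $(i)$ holds, and on $\Sigma_T$
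$$(z_1,z_2,z_4)(\cdot,t_0+2\pi)=\mathcal R[\gamma^{(8)}]-\mathcal R[\gamma^{(7)}]=O(e^{-9T}).$$
Since \eqref{constraint} holds at both $t_0$ and $t_0+2\pi$, \eqref{cauchy} shows that the two values of $z_3$ also differ by $O(e^{-9T})$. Thus $z(\cdot,t)$ and $z(\cdot,t+2\pi)$ solve the same system near $t_0$, with data differing by $O(e^{-9T})$. The Schwarz lemma, now applied to the initial data, gives $(ii)$.
\end{proof}

Along this solution every term $\OO$ tends to zero. By \eqref{E1}, the functions
$$u^1=-\int_s^\infty U\cdot x_s\,\dd s,\qquad v^1=\int_s^\infty J\sigma^1\cdot x_s\,\dd s$$
satisfy $\nabla u^1=U$ and $J\nabla v^1=\sigma^1$. Together with \eqref{second row} they form a solution $f^\flat$ of \eqref{exact}, which need not be periodic in $t$. However,
\begin{equation}\label{mismatch}
e^s\big(f^\flat(s,t+2\pi)-f^\flat(s,t)\big)=O(|s|^{-9})
\end{equation}
for $t\in\mathbb D$, $|\operatorname{Im}s|<1$ and large $\operatorname{Re}s$.

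\section{Gluing across the cut}\label{sec glue}
In this section we work on the half-strip $s\ge S$, $|t-t_0|\le d$. We use Gevrey norms, because they admit cut-off functions and require no smoothing in the Newton scheme. For $1\le r\le2$ and $k\in\R$ put
$$\|y\|_{r,k}=\sum_{\alpha}\frac{r^{|\alpha|}}{(\alpha!)^2}\sup s^k|\p_{s,t}^\alpha y|,\qquad[y]_r=\sum_{|\alpha|\le3}\|\p_{s,t}^\alpha y\|_{r,4}.$$
From the definition and the Leibniz rule,
\begin{equation}\label{gevrey}
\|y\tilde y\|_{r,k+\tilde k}\le\|y\|_{r,k}\|\tilde y\|_{r,\tilde k},\qquad\|\p_{s,t}y\|_{r',k}\le\frac C{(r-r')^2}\|y\|_{r,k}\quad(r'<r).
\end{equation}
A function which is holomorphic and $O(|s|^{-k})$ on a complex neighbourhood of the half-strip of fixed width has $\|\cdot\|_{2,k}$ controlled by that bound. In this section, $O(1)$ and $o(1)$ refer to the Banach algebra norm $\|\cdot\|_{r,0}$ as $S\to\infty$, and $O(\mu)$ means $\mu\,O(1)$. The expansions of Lemma \ref{lem expand} hold for $f^\flat$ in this sense, and their errors may be differentiated.

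For $\theta>0$ and $k\ge0$, the operator $\p_s-\theta$ has the right inverse
$$y\mapsto-\int_0^\infty e^{-\theta s_1}y(s+s_1,t)\,\dd s_1,$$
which is bounded in $\|\cdot\|_{r,k}$. By a Neumann series,
\begin{equation}\label{ode}
\p_s-\theta+o(1)\quad\text{has a bounded right inverse which preserves support in }t.
\end{equation}
This includes systems, with a matrix in place of $o(1)$. Define
$$E(y)=e^{-s}\mathcal E(f^\flat+e^{-s}y),\qquad I_0=[t_0-d/2,t_0+d/2].$$

\begin{lemma}\label{lem inverse}
Let $S$ be large, $1\le r'<r\le2$ and $[y]_r\le1$. For every $F$ supported in $\{t\in I_0\}$ with $\|F\|_{r,7}<\infty$, there is $\dot y$ supported in $\{t\in I_0\}$ with
$$E'(y)\dot y=F,\qquad[\dot y]_{r'}\le C(r-r')^{-8}\|F\|_{r,7}.$$
The constant is independent of $S,y,r,r'$.
\end{lemma}
\begin{proof}
\underline{Step 1: The linearised equation.} Let $f=f^\flat+e^{-s}y$ and $\dot f=e^{-s}\dot y$. For a matrix field $H$ write $(\Dv H)_k=\sum_i\p_iH_{ik}$. For $i=1,2$ define
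\begin{align*}
X_{2i-1}&=\sigma^i,&H_{2i-1}&=JD^2v^i,\\
X_{2i}&=(q-1)JA(\sigma)^i,&H_{2i}&=JD^2u^i+(\dv X_{2i})I.
\end{align*}
The linearisation of \eqref{exact} is $\sigma\cdot\p_kD\dot u+\dot\sigma\cdot\p_kDu-(q-1)\p_k(A(\sigma)\cdot\dot\sigma)$. As $\sigma^i$ and $J\nabla\p_ku^i$ are divergence free, the contributions of row $i$ to these three terms are
$$\p_k\dv(\dot u^i\sigma^i)-\dv(\dot u^i\p_k\sigma^i),\qquad-\dv(\dot v^iJ\nabla\p_ku^i),\qquad\p_k(X_{2i}\cdot\nabla\dot v^i).$$
Therefore
\begin{equation}\label{linear}
\mathcal E'(f)\dot f=\nabla\dv Y-\Dv\sum_{i=1}^4\dot f_iH_i,\qquad Y=\sum_{i=1}^4\dot f_iX_i.
\end{equation}
The vectors $X_1,X_2$ are orthogonal, of sizes $\lambda_0$ and $\Lambda$. So we may use $Y,\dot f_3,\dot f_4$ as the unknowns. Let $\mathcal C$ be the linear map from vectors to matrices with $\mathcal CX_1=H_1$ and $\mathcal CX_2=H_2$, and put $\tilde H_i=H_i-\mathcal CX_i$. Then
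$$\sum_{i=1}^4\dot f_iH_i=\mathcal CY+\dot f_3\tilde H_3+\dot f_4\tilde H_4.$$

\underline{Step 2: The coefficients.} First take $y=0$. The proof of Lemma \ref{lem expand} gives $H_1=O(e^s\lambda_0\delta)$ and $H_2=O(e^s\Lambda\delta)$, so $\mathcal C=O(e^s\delta)$. Hence $\mathcal CX_3=o(e^s\lambda_0\beta/s)$, while $\mathcal CX_4$ and $\dv X_4$ are $O(e^s\Lambda\beta)=o(e^s\rho\ep)$.

For $w\in\R^2$ let $\mathsf T(w)$ be the matrix with $\mathsf T(w)\omega=w$ and $\mathsf T(w)\omega'=-Jw$. Then $\mathsf T$ is an isomorphism onto the symmetric trace-free matrices. Near $t_0$ we have $m_0'=Q_0'=0$, so \eqref{frame}, \eqref{m} and \eqref{Q off} give
$$L^{-1}\tilde H_3L=\frac{e^s\lambda_0\beta}s\big(\mathsf T(m_0)+o(1)\big),\qquad L^{-1}\tilde H_4L=e^s\rho\ep\big(\mathsf T(JQ_0)+o(1)\big).$$
The first $(s,t)$-derivatives of the errors are $o(1)$ too. All of this persists for $[y]_r\le1$: the smallest scale involved is $\lambda_0\beta/s=s^{-2+o(1)}$, whereas $y$ and three of its derivatives are $O(s^{-4})$.

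By Lemma \ref{lem profile}$(i)$, the matrices $I$, $LJL^{-1}$, $\tilde H_3$, $\tilde H_4$ form a basis of $\R^{2\times2}$, uniformly so after removing the scale factors. Let $N_1,N_2$ be the first two elements of the dual basis for the pairing $\tr(NH)$. Then
$$L^{-1}N_1L=\tfrac12I+o(1),\qquad L^{-1}N_2L=-\tfrac12J+o(1),\qquad\Dv N_i=o(e^s).$$

\underline{Step 3: Integration in $s$.} For a scalar function $\zeta$, \eqref{frame} gives
$$\dv(\zeta x_s)=\zeta_s+\zeta\,\p_s\log|\det(x_s,x_t)|=\zeta_s-(2+o(1))\zeta.$$
For $G=e^sx_s\otimes w$, the equation $\Dv G=e^sF$ thus reads $w_s-(1+o(1))w=F$. By \eqref{ode} it has a solution with $\|G\|_{r,7}\lesssim\|F\|_{r,7}$.

We seek $Y=Y_1+Y_2$, where $Y_2=\zeta_2N_2^{-1}x_s$ and $Y_1=\zeta_1x_s-N_1Y_2$ for scalars $\zeta_1,\zeta_2$. Put
$$Z=(\dv Y_1)I+DY_2-\mathcal CY-G,$$
so that $\Dv Z=\nabla\dv Y-\Dv(\mathcal CY)-e^sF$. We have $\tr N_1=1$, $\tr N_2=0$ and $\tr(N_iDY_2)=\dv(N_iY_2)-\Dv N_i\cdot Y_2$. Consequently
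$$\tr(N_iZ)=\dv(\zeta_ix_s)-\Dv N_i\cdot Y_2-\tr(N_i\,\mathcal CY)-\tr(N_iG),\qquad i=1,2.$$
The equations $\tr(N_iZ)=0$ therefore form a system $(\p_s-2+o(1))\zeta=(\tr(N_iG))_{i=1,2}$. By \eqref{ode} it has a solution with $\|\zeta\|_{r,7}\lesssim\|F\|_{r,7}$.

Now $Z=\dot f_3\tilde H_3+\dot f_4\tilde H_4$ for unique $\dot f_3,\dot f_4$, and \eqref{linear} gives $\mathcal E'(f)\dot f=e^sF$. The function $\dot y=e^s\dot f$ is a linear combination of $G$, $\zeta$ and $\p_{s,t}\zeta$ with coefficients $O(s^3)$. It has the stated support, and four applications of the derivative bound in \eqref{gevrey} give the estimate.
\end{proof}

\begin{prop}\label{prop glue}
For large $S$ there is a smooth solution $f$ of \eqref{exact} on $\{s\ge S\}$, which is $2\pi$-periodic in $t$, such that $e^s(f-f^\flat)$ and its $(s,t)$-derivatives up to order three are bounded by $Cs^{-4}$ for $t_0\le t\le t_0+2\pi$.
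\end{prop}
\begin{proof}
Let $\chi(t)$ be a cut-off of Gevrey order $3/2$, equal to $1$ to the left of $I_0$ and $0$ to its right. Then $\chi$ and its derivatives have finite norms $\|\cdot\|_{2,0}$. Put
$$y_0=\chi(t)\,e^s\big(f^\flat(s,t+2\pi)-f^\flat(s,t)\big).$$
The map $f^\flat+e^{-s}y_0$ equals $f^\flat(s,t+2\pi)$ to the left of $I_0$ and $f^\flat(s,t)$ to its right. So it joins the two ends of $f^\flat$, and $E(y_0)$ is supported in $\{t\in I_0\}$.

The expression $E(y)$ is a polynomial in $|\sigma|^{q-2}$ and the derivatives of $y$ up to order two. Since $|\sigma|^2/\lambda_0^2=1+o(1)$, the power is given by a convergent series in our algebra. The first and second differentials of $E$ thus have coefficients bounded by powers of $\Lambda$, and in particular $O(s)$. By \eqref{mismatch} and $E(0)=0$, both $[y_0]_2$ and $\|E(y_0)\|_{2,7}$ tend to zero as $S\to\infty$. By \eqref{gevrey} and Taylor's formula,
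$$\|E(y+\dot y)-E(y)-E'(y)\dot y\|_{r,7}\le C[\dot y]_r^2\qquad\text{if }[y]_r,[y+\dot y]_r\le1.$$
Let $r_i=1+2^{-i}$ and $y_{i+1}=y_i+\dot y_i$, where $\dot y_i$ is the solution of $E'(y_i)\dot y_i=-E(y_i)$ from Lemma \ref{lem inverse}. The errors $E(y_i)$ remain supported in $\{t\in I_0\}$. As long as $[y_i]_{r_i}\le1$, their norms $\eta_i=\|E(y_i)\|_{r_i,7}$ satisfy
$$[\dot y_i]_{r_{i+1}}\le C2^{8i}\eta_i,\qquad\eta_{i+1}\le C2^{16i}\eta_i^2.$$
For large $S$, induction gives $\eta_i\le2^{-16i}\eta_0$ and $[y_i]_{r_i}\le1$ for all $i$. Hence $y_i$ converges in $[\,\cdot\,]_1$ to a solution of $E(y)=0$, with $y=y_0$ for $t\notin I_0$. Take $f=f^\flat+e^{-s}y$ on the half-strip and $f=f^\flat$ for $t_0+d\le t\le t_0+2\pi-d$.
\end{proof}

\section{Counterexample to Lipschitz regularity}\label{sec support}
From now on all variables are real and all estimates are pointwise. Let $\sigma$ and $P=Du-A(\sigma)$ come from the solution in Proposition \ref{prop glue}. Define $\lambda,\phi,g,j,Q$ by \eqref{rows}, with $\phi$ close to $\phi_0$, and put $m=\sigma^2/\lambda$ and $h=g+m\cdot Q$. These functions and their first derivatives differ by $O(s^{-3})$ from those of Section \ref{sec cut}. So \eqref{m}--\eqref{Q off} remain valid, with $\OO=o(1)$. Using also \eqref{kappa}, \eqref{cauchy} and Proposition \ref{prop cut}$(i)$, we have for large $s$
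\begin{gather}
\phi=\phi_0+O(\delta),\qquad\phi_s=\delta(1+o(1)),\qquad\phi_t=\delta(\xi+o(1)),\label{phi}\\
h-1\ge c\beta\rho,\qquad c\beta\rho\le1-g\le C\beta\rho,\qquad j^2\lesssim\Lambda^2\delta^2=o(\beta\rho),\label{gh}\\
|m|+s|m_s|\lesssim\beta,\qquad|Q|\lesssim\rho,\qquad|Q_s|\lesssim\rho\ep,\qquad j_s=o(\delta).\label{radial}
\end{gather}
Let $\hat\sigma=\sigma/\lambda$, which has rows $\omega(\phi)$ and $m$.

\begin{prop}\label{prop support}
If $x\ne\tilde x$ are non-zero and sufficiently close to $0$, then
$$\Gamma:=\hat\sigma(x)\cdot(P(x)-P(\tilde x))>0.$$
\end{prop}
\begin{proof}
Let $x,\tilde x$ have coordinates $(s,t),(\tilde s,\tilde t)$ with $|t-\tilde t|\le\pi$. A tilde denotes evaluation at $\tilde x$. Let $M\ge2$ be a constant, fixed in the first case below.

\underline{Case 1: $\tilde s/s\notin[1/M,M]$.} With $\psi=\phi-\tilde\phi$, \eqref{rows} gives
$$\Gamma=(h-1)+(1-\tilde g)+\tilde g(1-\cos\psi)-\tilde\jmath\sin\psi-m\cdot\tilde Q.$$
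Since $|\tilde\jmath\sin\psi|\le\frac14(1-\cos\psi)+2\tilde\jmath^{\,2}$, it follows from \eqref{gh} and \eqref{radial} that
$$\Gamma\ge\tfrac12(1-\cos\psi)+c\beta\rho+c\tilde\beta\tilde\rho-C\beta\tilde\rho.$$
Fix $M>C/c$. The function $s\beta$ is decreasing, so $\tilde s<s/M$ implies $\tilde\beta\ge M\beta$ and $\Gamma>0$. Likewise $\Gamma>0$ if $\tilde\rho\le\rho/M$. It remains to consider $\tilde s>Ms$ with $\log\tilde s<M^4\log s$. Then $\psi=o(1)$ by the definition of $\phi_0$, and
$$|\psi|\ge\phi_0(2s)-\phi_0(s)-C\delta\gtrsim s\delta.$$
Thus $1-\cos\psi\gtrsim s^2\delta^2=(s/\Lambda)\beta\rho$. This dominates $C\beta\tilde\rho$, so again $\Gamma>0$.

\underline{Case 2: $\tilde s/s\in[1/M,M]$.} Here $\beta,\rho,\ep,\delta,L$ denote the values at $s$. Since $\hat\sigma\cdot\dd P=0$,
$$\Gamma=\int_x^{\tilde x}(\hat\sigma-\hat\sigma(x))\cdot\dd P$$
along any path. We first follow the level curve of $\phi$ from $x$ to a point $\bar x$ with coordinates $(\bar s,\tilde t)$, and then move in $s$ alone.

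By \eqref{phi}, the level curve is a graph over $t$ with slope $-\xi+o(1)$, so $s$ changes by $O(1)$ along it. On this curve put $\mathsf m=\beta^{-1}L^{-1}m$ and $\mathsf Q=\rho^{-1}L^TQ$. By \eqref{m} and \eqref{Q off},
\begin{align*}
\mathsf m'&=m_0'+s^{-1}(\xi-J)m_0+o(|b|+s^{-1}),\\
\mathsf Q'&=Q_0'+\ep(\xi-J)Q_0+o(|a|+\ep)\qquad\text{off }I_*.
\end{align*}
On $I_*$, where $|a|\ge c$, \eqref{Q} gives $\mathsf Q'=a_*\omega'+o(1)$. By \eqref{kappa}, Lemma \ref{lem stable} applies with $\ep_1=1/s$ and $\ep_2=\ep$. The first row of $\hat\sigma$ is constant on the curve. So, with $w=m(\bar x)-m(x)$, this part of the path contributes
$$\Gamma_1=\beta\rho\int_t^{\tilde t}(\mathsf m-\mathsf m(t))\cdot\dd\mathsf Q\ge c\,\frac{\rho\ep}\beta|w|^2,$$
and $\Gamma_1>0$ if $t\ne\tilde t$.

The second part contributes
$$\Gamma_2=\int_{\bar s}^{\tilde s}(\hat\sigma-\hat\sigma(\bar x))\cdot P_s\,\dd s+w\cdot(Q(\tilde x)-Q(\bar x)).$$
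Along it $\phi$ varies by $o(1)$, and all the scales are comparable to their values at $s$. As \eqref{form} vanishes, $g_s-j\phi_s=-m\cdot Q_s$, so
$$\hat\sigma^1_s=\phi_sJ\omega(\phi),\qquad P^1_s=-(m\cdot Q_s)\,\omega(\phi)+(g\phi_s+j_s)J\omega(\phi).$$
By \eqref{phi}--\eqref{radial} and $\beta\rho\ep=o(\delta^2)$, we get $\hat\sigma_s(s_1)\cdot P_s(s_2)\ge c\delta^2$ for any two points $s_1,s_2$ on this part. Identity \eqref{triangle} now gives
$$\Gamma_2\ge c\delta^2|\tilde s-\bar s|^2-C\rho\ep|w||\tilde s-\bar s|\ge\frac c2\delta^2|\tilde s-\bar s|^2-C\,\frac{\beta\rho\ep}{\delta^2}\,\Gamma_1.$$
The last term is $o(1)\Gamma_1$. Hence $\Gamma\ge\frac12\Gamma_1+\frac c2\delta^2|\tilde s-\bar s|^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The map $f$ is smooth on a punctured disc, with $|f|\lesssim|x|\log(1/|x|)$ and $|Df|\lesssim\log(1/|x|)$. So it is a Sobolev map on the full disc for every finite exponent, and $\sigma$ is divergence free there.

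Let $r_0$ be small, and let $\mathcal S$ consist of the pairs $(\hat\sigma(x),P(x))$ with $0<|x|\le r_0$, together with all pairs $(Z_\theta,Z_\theta)$, where $Z_\theta=e_1\otimes\omega(\theta)$. Both $\hat\sigma-Z_\phi$ and $P-Z_\phi$ tend to zero as $x\to0$, so $\mathcal S$ is compact. By \eqref{gh},
$$\hat\sigma\cdot(P-Z_\theta)\ge h-1>0,\qquad Z_\theta\cdot(Z_\theta-P)\ge1-\sqrt{g^2+j^2}>0.$$
Also $Z_\theta\cdot(Z_\theta-Z_{\tilde\theta})=1-\cos(\theta-\tilde\theta)$. With Proposition \ref{prop support}, this verifies the hypothesis of Lemma \ref{lem criterion}, which provides $K$. Finally
$$|Du|=|\sigma|^{q-1}+O(1)=(1+o(1))\Lambda=(1+o(1))\log\log\log(1/|x|).$$
The map $u(r_0x)/r_0$ on $B_1(0)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm all}]
The implication $(i)\Rightarrow(ii)$ is \cite[Theorem 1.2]{Strong}, and $(ii)\Rightarrow(iii)$ is trivial. Let $N\ge2$. Regard the maps above as functions on $\R^n$ depending only on $x_1,x_2$, and extend $u$, $\sigma$ and the matrices in $\mathcal S$ by zero entries. Lemma \ref{lem criterion}, applied in $\R^{N\times n}$, shows that $(iii)$ fails.
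\end{proof}

\section{Higher integrability in the planar case}
The proof of Theorem \ref{thm planar} rests on a logarithmic decay estimate for the Dirichlet energy of the stress. Planar estimates of this kind go back to Frehse; see \cite{DFKK} for their use in non-uniformly elliptic problems. The point here is that $Du$ differs from the stress by a bounded field.

\begin{proof}[Proof of Theorem \ref{thm planar}]
The stress $\sigma=Du-\Pi(Du)$ is divergence free, and $\sigma\in\WW^{1,2}_{\mathrm{loc}}$ by \cite{DKZ} or \cite[Theorem 5.1]{Strong}. Since $z\mapsto z-\Pi z$ is firmly non-expansive, finite differences satisfy $|\Delta^h\sigma|^2\le\Delta^h\sigma\cdot\Delta^hDu$. Test $\dv\Delta^h\sigma=0$ with $\chi\Delta^h(u-zx)$, where $\chi\ge0$ is a cut-off and $z$ a matrix. Dividing by $h^2$ and letting $h\to0$ gives
$$\int\chi|D\sigma|^2\,\dd x\le\int|D\sigma||Du-z||\nabla\chi|\,\dd x.$$
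Fix $R<\dist(\Omega',\p\Omega)$. For $x_0\in\Omega'$ let $B^i=B_{2^{-i}R}(x_0)$ and $E_i=\int_{B^i}|D\sigma|^2\,\dd x$. The constants below are independent of $x_0$, and $E_i\le C$. Take the usual cut-off between $B^{i+1}$ and $B^i$, and let $z$ be the mean $(\sigma)_{B^i}$. Poincar\'e's inequality and the boundedness of $K$ give $\int|Du-z|^2|\nabla\chi|^2\,\dd x\le C$. Hence
$$E_{i+1}^2\le C(E_i-E_{i+1}).$$
If $E_{i+1}>0$, then $1/E_{i+1}-1/E_i\ge c$, as one sees by treating $E_{i+1}\ge E_i/2$ and $E_{i+1}<E_i/2$ separately. Thus $E_i\le C/(i+1)$.

The means of $\sigma$ over the annuli $B^i\setminus B^{i+1}$ and $B^{i+1}\setminus B^{i+2}$ differ by at most $C(E_i-E_{i+2})^{1/2}$. By Cauchy--Schwarz, the sum of these differences over $k\le i<2k$ is at most $C(kE_k)^{1/2}\le C$. Summing over dyadic $k$, and using Poincar\'e's inequality once more, gives $|(\sigma)_{B^i}|\le C\log(2+i)$.

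Trudinger's inequality \cite{Trudinger} states that on any disc $B$,
$$\int_B\exp\big(c|\sigma-(\sigma)_B|^2/\|D\sigma\|_{\LL^2(B)}^2\big)\,\dd x\le C|B|.$$
So $|\sigma-(\sigma)_{B^i}|\le1$ outside a subset of $B^i$ of measure at most $Ce^{-ci}|B^i|$. Covering $\Omega'$ by such discs with bounded overlap, we obtain
$$\big|\{x\in\Omega':|Du(x)|>C_1\log(2+i)\}\big|\le Ce^{-ci}\qquad\text{for all }i.$$
It follows that $\exp(\exp(|Du|/(2C_1)))$ is integrable on $\Omega'$.
\end{proof}

\section{AI Declaration}
The results and text of this paper were produced by an AI system. The proofs have not been refereed or formally verified.

\end{document}
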